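\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{The bandwidth of simplicial grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bandwidth of the $d$-dimensional simplicial grid of side length $n$ up to a factor $1+o(1)$ as $n\to\infty$, uniformly in $d$. For the tetrahedral grid we show that it equals $\lfloor (n+3)^2/4\rfloor-1$ for every $n$.
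\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Harper~\cite{Har66} describes how to number the vertices of a hypercube so that adjacent vertices receive numbers that are as close as possible. In general, given an ordering of the vertices of a graph $G$, the \emph{stretch} of an edge is the difference between the positions of its ends. The \emph{bandwidth} $\bw(G)$ is the least $w$ such that some ordering stretches no edge by more than $w$.

This parameter governs the cost of banded Gaussian elimination, and so it has been studied in particular for meshes. Rectangular grids were treated by Chv\'atalov\'a~\cite{Chv75} in the plane, and by FitzGerald~\cite{Fit74} and Otachi and Suda~\cite{OS} in three dimensions. Optimal orderings of such grids are known in every dimension~\cite{BB,BL91a}.

Much less is known for simplices. The \emph{simplicial grid} $T_{d,n}$ has the vertex set
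\[
V=\big\{(x_0,\dots,x_d)\in\mathbb Z_{\ge0}^{d+1}\colon x_0+\dots+x_d=n\big\}\,,
\]
and two vertices are adjacent if they differ by $e_i-e_j$ for some $i\neq j$. Equivalently, the vertices are the multisets of size $n$ on $d+1$ symbols, and an edge exchanges one element. These graphs also occur as interconnection networks~\cite{Ma} and in coding theory~\cite{KV}. Answering a question of West, Hochberg, McDiarmid, and Saks~\cite{HMS95} proved in 1995 that $\bw(T_{2,n})=n+1$. Thus a triangle is best numbered row by row. Their lower bound comes from a Sperner-type argument for planar triangulations. The edge version of the planar problem was later solved asymptotically by Akhtar, Jiang, and Pritikin~\cite{AJP07}.

We consider higher dimensions, where to our knowledge the asymptotic value was not known for any $d\ge3$. The analogue of a row is a slice parallel to a facet, and the largest such slice has $\binom{n+d-1}{d-1}$ vertices. It turns out that one should instead move from a face of about half the dimension to the opposite face. For $k\ge1$ set
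\[
\beta_k=\binom{k}{\lfloor k/2\rfloor}\frac{\lfloor k/2\rfloor^{\lfloor k/2\rfloor}\lceil k/2\rceil^{\lceil k/2\rceil}}{k^k}\,,
\]
where $0^0=1$. This sequence begins with $1,\frac12,\frac49,\frac38$, and $\beta_k\sim\sqrt{2/(\pi k)}$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $n_0$ such that for all $n\ge n_0$ and all $d\ge2$ we have
\[
\bw(T_{d,n})=(1\pm\eps)\,\beta_{d-1}\sqrt{1+\frac dn}\,\binom{n+d-1}{d-1}\,.
\]
Moreover, $\bw(T_{d,n})=\beta_{d-1}n^{d-1}/(d-1)!+O_d(n^{d-2})$ for every fixed $d\ge2$.
\end{theorem}

In three dimensions we obtain the exact answer.

\begin{theorem}\label{thm:tetra}
For every $n\ge1$ we have $\bw(T_{3,n})=\lfloor (n+3)^2/4\rfloor-1$.
\end{theorem}

Section~\ref{sec:outline} derives Theorem~\ref{thm:main} from four lemmata, which are proved in Sections~\ref{sec:projection}--\ref{sec:layers}. The proof of Theorem~\ref{thm:tetra} is in Section~\ref{sec:tetra}. Some remaining questions are collected in Section~\ref{sec:conclusion}.

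\section{From orderings to sweeps}\label{sec:outline}

It is often convenient to describe a vertex of $T_{d,n}$ by its \emph{partial sums} $y_i=x_0+\dots+x_{i-1}$. This identifies $V$ with the set of integer tuples
\[
0\le y_1\le\dots\le y_d\le n\,,
\]
so $|V|=\binom{n+d}{d}$. Two tuples are adjacent if one arises from the other by adding $1$ to each coordinate in some nonempty interval of indices. Throughout, we write
\[
\sigma=\sqrt{\frac{n(n+d+1)}{4(d+1)}}\,.
\]
Sorting the vertices by their middle partial sum gives the upper bounds.

\begin{lemma}[Layers]\label{lem:layers}
For fixed $d\ge2$ we have $\bw(T_{d,n})\le\beta_{d-1}n^{d-1}/(d-1)!+O_d(n^{d-2})$. If $d$ and $n$ both tend to infinity, then $\bw(T_{d,n})\le(1+o(1))|V|/(\sqrt{2\pi}\sigma)$.
\end{lemma}

The lower bounds require some terminology. A \emph{separation} of a graph $G$ is a pair $(R,B)$ of disjoint vertex sets with no edge between them. We call the vertices in $R$ \emph{red} and those in $B$ \emph{blue}. The number of uncoloured vertices is the \emph{gap} of the separation. A \emph{sweep} is a sequence of separations $(R_t,B_t)$, where $0\le t\le|V(G)|$, such that
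\[
|R_t|=t\,,\qquad R_t\subseteq R_{t+1}\,,\qquad\text{and}\qquad B_t\supseteq B_{t+1}\,.
\]
Its \emph{width} is its largest gap. Every graph has a sweep of width at most $\bw(G)$: take the first $t$ vertices of an optimal ordering as $R_t$, and the vertices in positions beyond $t+\bw(G)$ as $B_t$.

The standard way to bound the width of a sweep is to fix $t$ and apply an isoperimetric inequality~\cite{Har66}. This loses a constant factor even for the triangle, where any prescribed number of vertices can be cut off with a gap of at most $n/\sqrt2+O(1)$. We therefore work with the entire sweep, and we transfer it to a product space.

Let $\Omega$ be a finite nonempty linearly ordered set. We regard $\Omega^k$ as a \emph{Hamming graph}, in which two tuples are adjacent if they differ in exactly one coordinate. A separation of $\Omega^k$ is \emph{monotone} if $R$ is a down-set and $B$ is an up-set in the coordinatewise order. A \emph{crossing} of $\Omega^k$ is a sequence $(R_0,B_0),\dots,(R_m,B_m)$ of monotone separations with $R_0=\varnothing$ and $R_m=\Omega^k$, in which any two consecutive members have the same red set or the same blue set.

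\begin{lemma}[Projection]\label{lem:projection}
If $d\ge2$ and $T_{d,n}$ has a sweep of width $w$, then $\{0,\dots,n\}^{d-1}$ has a crossing whose gaps are all at most $(d-1)!\,(w+1)$.
\end{lemma}

\begin{lemma}[Crossing]\label{lem:crossing}
For $k\ge1$, every crossing of $\Omega^k$ contains a separation with gap at least $\beta_k|\Omega|^k$.
\end{lemma}

These two lemmata suffice in bounded dimension. In high dimension we generate a random vertex by a P\'olya urn and compare it with a Gaussian.

\begin{lemma}[Urn]\label{lem:urn}
If $d$ and $n$ both tend to infinity, then $\bw(T_{d,n})\ge(1-o(1))|V|/(\sqrt{2\pi}\sigma)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmata~\ref{lem:projection} and~\ref{lem:crossing} give
\[
\bw(T_{d,n})\ge\beta_{d-1}\frac{(n+1)^{d-1}}{(d-1)!}-1\,.
\]
Together with Lemma~\ref{lem:layers}, this proves the assertion for fixed $d$.

If the first assertion failed for some $\eps$, there would be a sequence of counterexamples with $n\to\infty$ in which $d$ is either constant or tends to infinity. The former has just been excluded. In the latter case, Lemmata~\ref{lem:layers} and~\ref{lem:urn} yield
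\[
\bw(T_{d,n})\sim\frac{1}{\sqrt{2\pi}\sigma}\cdot\frac{n+d}{d}\binom{n+d-1}{d-1}\sim\sqrt{\frac2{\pi d}}\sqrt{1+\frac dn}\,\binom{n+d-1}{d-1}\,,
\]
which is again a contradiction.
\end{proof}

\section{The projection lemma}\label{sec:projection}

\subsection{Shifting}
We first make a sweep of $T_{d,n}$ monotone by compressing it along lines. Compressions of multisets go back to Clements and Lindstr\"om~\cite{CL69}. The technique of shifting two separated colour classes in opposite directions is taken from Lang, Schacht, and Volec~\cite{LSV}, who used it for $3$-uniform hypergraphs.

For distinct $i,j\in\{0,\dots,d\}$, an \emph{$(i,j)$-line} is a maximal set of vertices that agree in all coordinates other than $x_i$ and $x_j$. These lines partition $V$, and each of them induces a path. For $A\subseteq V$, the set $\Sh_{i\to j}(A)$ arises by replacing $A\cap L$, for every $(i,j)$-line $L$, with the $|A\cap L|$ vertices of $L$ on which $x_i$ is smallest. This operation preserves sizes and inclusions.

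\begin{lemma}\label{lem:shift}
If $(R,B)$ is a separation of $T_{d,n}$, then so is $(\Sh_{i\to j}(R),\Sh_{j\to i}(B))$.
\end{lemma}

\begin{proof}
Let $L$ and $L'$ be $(i,j)$-lines that are equal or joined by an edge. Using the coordinate $x_i$, we identify them with $\{0,\dots,m\}$ and $\{0,\dots,m'\}$. Then $a\in L$ and $a'\in L'$ have distance at most one if and only if $a'-a\in D$, where
\[
D=\begin{cases}
\{-1,0,1\}&\text{if }L=L',\\
\{0\}&\text{if }L\ne L'\text{ and }m'=m,\\
\{0,1\}&\text{if }m'=m+1,\\
\{-1,0\}&\text{if }m'=m-1.
\end{cases}
\]
Every nonempty set $A\subseteq L$ satisfies
\begin{equation}\label{eq:line}
|(A+D)\cap L'|\ge\min\{|A|+\max D,\,|L'|\}\,.
\end{equation}
The first case holds because $L$ is connected, and the next two are immediate. In the last case we may view $L'$ as the edge set of the path $L$, and a proper subset $A$ of the vertices of a path meets at least $|A|$ edges.

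If $A$ is an initial segment, then $(A+D)\cap L'$ is an initial segment and~\eqref{eq:line} holds with equality. Now suppose that $R\cap L\neq\varnothing$, and let $q$ be the right-hand side of~\eqref{eq:line} for $A=R\cap L$. Since $(R,B)$ is a separation, $|B\cap L'|\le|L'|-q$. So the final segment $\Sh_{j\to i}(B)\cap L'$ avoids the first $q$ vertices of $L'$. These are exactly the vertices of $L'$ within distance one of $\Sh_{i\to j}(R)\cap L$.
\end{proof}

We call a separation $(R,B)$ of $T_{d,n}$ \emph{monotone} if $R$ is a down-set and $B$ is an up-set in the coordinatewise order of the partial sums.

\begin{corollary}\label{cor:monotone}
If $T_{d,n}$ has a sweep of width $w$, then it has a sweep of width $w$ that consists of monotone separations.
\end{corollary}

\begin{proof}
Put $\omega(A)=\sum_{x\in A}\sum_i ix_i$, and choose a sweep of width $w$ that maximises $\sum_t(\omega(R_t)-\omega(B_t))$. For $i<j$, apply $\Sh_{i\to j}$ to all red sets and $\Sh_{j\to i}$ to all blue sets. By Lemma~\ref{lem:shift} the result is a sweep of width $w$. Any change would increase the sum, so nothing changes.

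In particular, $R_t$ and $V\setminus B_t$ are closed under moving a unit from $x_{i-1}$ to $x_i$, that is, under lowering a single partial sum by one within $V$. If $y'\le y$, then $y'$ is reached from $y$ by repeatedly lowering the first coordinate in which they differ. Hence both sets are down-sets.
\end{proof}

\subsection{Two facets}
Let $\Omega=\{0,\dots,n\}$, and let $U$ be the set of nondecreasing tuples in $\Omega^{d-1}$. In terms of partial sums, the facets $x_d=0$ and $x_0=0$ consist of the vertices $(u,n)$ and $(0,u)$ with $u\in U$, respectively. Given a monotone separation $(R,B)$ of $T_{d,n}$, we read one colour from each facet: a tuple $u\in U$ is
\[
\text{\emph{red} if }(u,n)\in R\qquad\text{and}\qquad\text{\emph{blue} if }(0,u)\in B\,.
\]
An arbitrary tuple in $\Omega^{d-1}$ receives the colour of its nondecreasing rearrangement. We call this colouring the \emph{projection} of $(R,B)$.

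\begin{lemma}\label{lem:facets}
The projection of a monotone separation $(R,B)$ is a monotone separation of $\Omega^{d-1}$. The number of uncoloured tuples in $U$ is at most the gap of $(R,B)$.
\end{lemma}

\begin{proof}
Sorting preserves the coordinatewise order. So the red tuples form a down-set and the blue tuples form an up-set.

Suppose that $u,u'\in\Omega^{d-1}$ agree outside coordinate $i$, and let $z$ be the list of their other entries. Since $(z,0,u_i')\le(z,u_i,n)$, the rearrangement of $(0,u')$ lies below that of $(u,n)$. If $u$ is red, then both rearrangements belong to $R$, and so $u'$ is not blue. This includes the case $u=u'$ and proves the first assertion.

Each $(0,d)$-line contains exactly one vertex of the form $(u,n)$ and exactly one of the form $(0,u')$. Thus there are $|U|$ such lines. There are at most as many entirely red lines as red tuples in $U$, and likewise for blue. Every other line is a path that is not monochromatic, so it contains an uncoloured vertex. The lines are disjoint, and the second assertion follows.
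\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:projection}]
Take a sweep as in Corollary~\ref{cor:monotone}, and insert $(R_t,B_{t+1})$ between $(R_t,B_t)$ and $(R_{t+1},B_{t+1})$ for every $t$. The new pairs are monotone separations with gap at most $w+1$. The projections of the resulting sequence form a crossing. By Lemma~\ref{lem:facets}, each of them leaves at most $w+1$ tuples of $U$ uncoloured, and each such tuple has at most $(d-1)!$ rearrangements.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tetra}}\label{sec:tetra}
For the upper bound, order the vertices lexicographically by $(y_2,y_1,y_3)$. The layer $y_2=s$ has $(s+1)(n-s+1)$ vertices, and $i(n-s+1)+j-s$ of them precede the vertex $y=(i,s,j)$. A neighbour of $y$ in the next layer has the form $(i',s+1,j')$ with $i'\le i+1$ and $j'\le j+1$. At most $(i+1)(n-s)+j-s$ vertices of that layer precede it. So the stretch of this edge is at most
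\[
(s+1)(n-s+1)+n-s-i\le(s+2)(n-s+1)-1\le\lfloor(n+3)^2/4\rfloor-1\,.
\]
Edges inside a layer satisfy the same bound.

For the lower bound, consider a sweep of monotone separations and let $s=\lfloor(n-1)/2\rfloor$. Choose $t$ with $R_{t+1}\setminus R_t=\{(0,s,n)\}$. As $R_{t+1}$ is a down-set, we have $(0,s,n-1)\in R_t$. Consequently, its neighbour $(1,s+1,n)$ is not in $B_t$.

Now consider a pair $(u_1,u_2)\in U$ in the projection of $(R_t,B_t)$. If it is red, then $u_2\le s-1$, because $(0,s,n)\notin R_t$. If it is blue, then $u_1\ge s+2$, because $(1,s+1,n)\notin B_t$. By Lemma~\ref{lem:facets}, the gap of $(R_t,B_t)$ is at least
\[
\binom{n+2}2-\binom{s+1}2-\binom{n-s}2=(s+2)(n-s+1)-1=\lfloor(n+3)^2/4\rfloor-1\,.
\]
In view of Corollary~\ref{cor:monotone}, every sweep has at least this width.\qed

\medskip
The same argument recovers the lower bound of Hochberg, McDiarmid, and Saks. Just before the vertex $(0,n)$ of $T_{2,n}$ turns red, all $n+1$ elements of $U$ are uncoloured.

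\section{The crossing lemma}\label{sec:crossing}

Lemma~\ref{lem:crossing} is a relative of Harper's isoperimetric theorem for Hamming graphs~\cite{Har99}. That theorem was applied to the bandwidth of Hamming graphs in~\cite{Har03}, and recently to tight components of hypergraphs by Lin, Wang, Zhang, and Zhou~\cite{LWZZ}. Like Harper, we use linearity in each coordinate to pass to measures with two atoms. Here this has to be done continuously along the whole crossing.

\subsection{Thin measures}
We call a product probability measure $\mu=\mu_1\otimes\dots\otimes\mu_k$ on $\Omega^k$ \emph{thin} if each of $\mu_1,\dots,\mu_{k-1}$ has at most two atoms. There is no condition on $\mu_k$. For $i<k$, let $p_i$ be the mass of the atom of $\mu_i$ that comes later in $\Omega$, and put $p_i=0$ if there is only one atom. Let $S$ be a sum of independent Bernoulli variables with means $p_1,\dots,p_{k-1}$, and set
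\[
F_\mu(x)=\EE\,h(x-S)\,,\qquad\text{where}\quad h(y)=\min\{1,\max\{0,y+1\}\}\,.
\]
So $F_\mu$ interpolates the values $\PP(S\le j)$ linearly between consecutive integers $j$. The next lemma is a variant of the inequality of Bollob\'as and Leader~\cite{BL91b} for fractional Hamming balls.

\begin{lemma}\label{lem:thin}
Let $\mu$ be thin, let $(R,B)$ be a monotone separation of $\Omega^k$, and let $x\in\mathbb R$. If $\mu(R)>0$ and $\mu(R)\ge F_\mu(x)$, then $1-\mu(B)\ge F_\mu(x+1)$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ the graph is complete, so $B=\varnothing$. Let $k\ge2$, and put $\mu'=\mu_2\otimes\dots\otimes\mu_k$, $G=F_{\mu'}$, and $p=p_1$. Then
\[
F_\mu(x)=(1-p)G(x)+pG(x-1)\,.
\]
If $\mu_1$ has one atom, we apply the induction hypothesis to the section at that atom. Otherwise, let $r_0$ and $b_0$ be the $\mu'$-measures of the sections of $R$ and $B$ at the earlier atom, and let $r_1$ and $b_1$ be those at the later atom. Monotonicity gives $r_0\ge r_1$, and hence $r_0>0$. Since no red tuple is adjacent to a blue one, we also have $1-b_1\ge r_0$.

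If $r_0\ge G(x)$, then $1-b_0\ge G(x+1)$ by induction, and $1-b_1\ge G(x)$. Averaging these inequalities proves the assertion. So we may assume $r_0<G(x)$. Then $\mu(R)\ge F_\mu(x)$ implies
\begin{equation}\label{eq:between}
G(x-1)<r_1\le r_0<G(x)\,.
\end{equation}

Let $q_0,\dots,q_\ell>0$ be the point probabilities of the Bernoulli sum that defines $G$, and put $q_{\ell+1}=0$. The function $G$ maps $[-1,\ell]$ bijectively onto $[0,1]$, and it has slope $q_j$ on $(j-1,j)$. Define $g\colon[0,1]\to[0,1]$ by
\[
g(G(y))=G(y+1)\qquad\text{for }y\in[-1,\ell]\,.
\]
This function is continuous and piecewise linear with successive slopes $q_{j+1}/q_j$. Convolution preserves log-concavity, so these slopes are nonincreasing and $g$ is concave. Note also that $g(G(y))\ge G(y+1)$ for every real $y$.

Let $\Lambda$ be the affine function with $\Lambda(G(x-1))=G(x)$ and $\Lambda(G(x))=G(x+1)$. It is nondecreasing, and $g\ge\Lambda$ on $[G(x-1),G(x)]$. By~\eqref{eq:between} and induction, $1-b_i\ge g(r_i)\ge\Lambda(r_i)$ for $i=0,1$. Therefore
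\[
1-\mu(B)\ge\Lambda(\mu(R))\ge\Lambda(F_\mu(x))=F_\mu(x+1)\,.\qedhere
\]
\end{proof}

We combine this with a special case of a theorem of Hoeffding~\cite[Theorem~5]{Hoe56}.

\begin{theorem}[Hoeffding]\label{thm:hoeffding}
If $Y$ is a sum of $k$ independent Bernoulli variables and $j=\EE Y$ is an integer, then $\PP(Y=j)\ge\binom kj j^j(k-j)^{k-j}/k^k$.\qed
\end{theorem}

The sequence $j^j/j!$ is log-convex, since the ratios $1,2,\dots,(1+1/j)^j,\dots$ of its consecutive terms increase. So the bound in Theorem~\ref{thm:hoeffding} is smallest for $j=\lfloor k/2\rfloor$, where it equals $\beta_k$.

For a thin measure $\mu$ we define the threshold
\[
\theta(\mu)=F_\mu(\EE S-1)=\EE\,h(\EE S-S-1)\,.
\]
Since $\PP(S\ge\EE S)>0$, we have $0\le\theta(\mu)<1$. Moreover, $\theta$ is continuous on the set of thin measures. Indeed, it depends only on the centred Bernoulli variables, and such a variable tends to zero in distribution both when its parameter tends to $0$ and when it tends to $1$.

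\begin{corollary}\label{cor:threshold}
If $\mu$ is thin and a monotone separation $(R,B)$ satisfies $\mu(R)>\theta(\mu)$, then $1-\mu(B)\ge\theta(\mu)+\beta_k$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:thin} gives $1-\mu(B)\ge F_\mu(\EE S)$. Let $j=\lceil\EE S\rceil$, and let $\xi$ be a Bernoulli variable of mean $j-\EE S$ that is independent of $S$. Then
\[
F_\mu(\EE S)=\PP(S+\xi\le j)\qquad\text{and}\qquad\theta(\mu)=\PP(S+\xi\le j-1)\,.
\]
The difference is at least $\beta_k$ by Theorem~\ref{thm:hoeffding}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:crossing}}
Suppose that all gaps of a crossing $(R_t,B_t)_{0\le t\le m}$ are smaller than $\beta_k|\Omega|^k$. For a product probability measure $\mu$, set $r(t,\mu)=\mu(R_t)$ and $b(t,\mu)=\mu(B_t)$, and extend both functions to real $t\in[0,m]$ by linear interpolation. We call $(t,\mu)$ \emph{narrow} if
\[
1-r(t,\mu)-b(t,\mu)<\beta_k\,.
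\]
A \emph{route} is a continuous path $z\mapsto(t(z),\mu(z))$ of narrow pairs, defined on $[0,1]$, with $t(0)=0$ and $t(1)=m$. By assumption, there is a route on which $\mu$ is always uniform.

\begin{claim}\label{cla:route}
There is a route on which $\mu$ is always thin.
\end{claim}

\begin{proof}
Fix a route and a coordinate $i$. The function $1-r-b$ is affine in $\mu_i$. So for every $z$ there is some $\omega\in\Omega$ such that the pair stays narrow when $\mu_i(z)$ is replaced with the point mass at $\omega$. For fixed $\omega$ this is an open condition on $z$. By compactness, there are $0=z_0<\dots<z_q=1$ and $\omega_1,\dots,\omega_q\in\Omega$ such that $\omega_j$ works throughout $[z_{j-1},z_j]$.

We follow the old route, using the point mass at $\omega_j$ in coordinate $i$ during the $j$th interval. At each inner point $z_j$ we pause and move this mass linearly from $\omega_j$ to $\omega_{j+1}$. The pairs at both ends of the pause are narrow, and hence so are those in between. On the new route, $\mu_i$ has at most two atoms, while the other components have only been reparametrised. We do this for $i=1,\dots,k-1$ in turn.
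\end{proof}

Corollary~\ref{cor:threshold} extends to real $t$. That is, for thin $\mu$ we have
\begin{equation}\label{eq:real}
r(t,\mu)>\theta(\mu)\quad\Longrightarrow\quad1-b(t,\mu)\ge\theta(\mu)+\beta_k\,.
\end{equation}
Indeed, consider the two separations between which we interpolate. If they share their red set, we apply the corollary to both. If they share their blue set, we apply it to the one whose red set has larger measure.

Along the route from Claim~\ref{cla:route}, the continuous function $r-\theta$ is at most zero at the start and positive at the end. Let $z^*<1$ be its last zero. By~\eqref{eq:real} we have $1-b\ge\theta+\beta_k$ for all $z>z^*$, and by continuity also at $z^*$. There $r=\theta$, so $1-r-b\ge\beta_k$. This contradicts the definition of a route.\qed

\section{The urn lemma}\label{sec:urn}

The proof is a discrete version of the martingale argument of Barthe and Maurey~\cite{BM00} for Bobkov's inequality~\cite{Bob97}. The constant comes out right because of the way in which we reveal a random vertex.

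\subsection{P\'olya's urn}
An urn initially contains one ball of each colour $0,\dots,d$. In each of $n$ steps we pick a ball uniformly at random and add a \emph{child} of it, which has the same colour. Let $X_k$ record the number of balls of each colour added in the first $k$ steps. For every vertex $x$ of $T_{d,k}$ we have
\[
\PP(X_k=x)=\frac{k!}{x_0!\cdots x_d!}\cdot\frac{x_0!\cdots x_d!}{(d+1)\cdots(d+k)}\,,
\]
so $X_k$ is uniformly distributed. Put
\[
m_k=\frac{n+d+1}{k+d+1}\qquad\text{and}\qquad\delta_k=\frac{m_k}{\sigma}\,.
\]
Comparing sums with integrals gives
\begin{equation}\label{eq:sums}
\sum_{t=k+1}^nm_t^2\le(k+d+1)m_k^2\,,\qquad\sum_{k=1}^n\delta_k^2\le4\,,\qquad\text{and}\qquad\delta_1^2\le\frac4n+\frac4{d+1}\,.
\end{equation}

Mark a ball that is present after step $k$. For $t\ge k$, let $W_t$ count this ball and its descendants after step $t$, and write $W=W_n$. Both
\[
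\frac{W_t}{t+d+1}\qquad\text{and}\qquad\frac{W_t(W_t+1)}{(t+d+1)(t+d+2)}
\]
are martingales. Consequently,
\begin{equation}\label{eq:moments}
\EE W=m_k\qquad\text{and}\qquad\EE W^2\le2m_k^2\,.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:urn}}
Suppose that for some fixed $\ell>\sqrt{2\pi}$ there is a sequence with $d,n\to\infty$ along which $\bw(T_{d,n})\le|V|/(\ell\sigma)$. Let $\pos\colon V\to\{1,\dots,|V|\}$ be an optimal ordering, and put
\[
f(x)=\ell\Big(\frac{\pos(x)}{|V|}-\frac12\Big)\,.
\]
Then $f$ changes by at most $1/\sigma$ along every edge, and $f(X_n)$ converges to the uniform distribution on $[-\ell/2,\ell/2]$.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Fix $\eta>0$ with $(1+\eta)\sqrt{2\pi}<\ell$, and define
\[
u=\Phi(f/\eta)\qquad\text{and}\qquad g=\varphi(f/\eta)/\eta\,.
\]
All implicit constants below depend only on $\ell$ and $\eta$. The function $g$ is bounded, and $u$ takes its values in a fixed compact interval $J\subseteq(0,1)$. By Taylor's theorem, any two vertices $x$ and $x'$ at distance at most $D$ satisfy
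\begin{equation}\label{eq:taylor}
|g(x)-g(x')|=O(D/\sigma)\qquad\text{and}\qquad|u(x)-u(x')|\le g(x)D/\sigma+O(D^2/\sigma^2)\,.
\end{equation}
Write $u_k(x)=\EE[u(X_n)\mid X_k=x]$, and define $g_k$ in the same way. We consider the martingales $M_k=u_k(X_k)$ and $G_k=g_k(X_k)$.

\begin{claim}\label{cla:increments}
For $1\le k\le n$, both $|M_k-M_{k-1}|$ and $|G_k-G_{k-1}|$ are $O(\delta_k)$, and
\[
\EE\big[(M_k-M_{k-1})^2\mid X_{k-1}\big]\le\tfrac14\delta_k^2G_{k-1}^2+O(\delta_k^3)\,.
\]
\end{claim}

\begin{proof}
Fix $X_{k-1}=x$ and two colours $i$ and $j$. We continue the urn from $x+e_i$ and from $x+e_j$. The two urns differ only in the colour of the newest ball, which we mark, and we pick the same balls in both. Their final states $X$ and $X'$ then have distance at most $W$. By~\eqref{eq:moments} and~\eqref{eq:taylor},
\[
|g_k(x+e_i)-g_k(x+e_j)|=O(\delta_k)\,.
\]
As $g_{k-1}(x)$ is an average of these values, we get $|G_k-G_{k-1}|=O(\delta_k)$ for every $k$ and every history. In the same way,
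\begin{equation}\label{eq:osc}
|u_k(x+e_i)-u_k(x+e_j)|\le\EE[Wg(X)]/\sigma+O(\delta_k^2)\,.
\end{equation}

In the first urn, $W$ and $g(X)$ are the final values of the martingales $m_tW_t$ and $G_t$ for $t\ge k$. Let $\chi_t=W_t-W_{t-1}\in\{0,1\}$. The increment of the first martingale at step $t$ is $m_t$ times the difference between $\chi_t$ and its conditional mean. Since $\EE\chi_t=1/(k+d+1)$, the expected absolute value of this increment is at most $2m_t/(k+d+1)$. Orthogonality of martingale increments and~\eqref{eq:sums} now give
\[
|\Cov(W,g(X))|\le\sum_{t=k+1}^n\frac{2m_t}{k+d+1}\,O(\delta_t)=O(m_k^2/\sigma)\,.
\]
So the right-hand side of~\eqref{eq:osc} equals
\[
\delta_kg_k(x+e_i)+O(\delta_k^2)=\delta_kg_{k-1}(x)+O(\delta_k^2)\,.
\]
Thus, given $X_{k-1}$, the variable $M_k$ lies in an interval of length $\delta_kG_{k-1}+O(\delta_k^2)$. Its conditional variance is at most a quarter of the square of this length, and the claim follows.
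\end{proof}

The function $I=\varphi\circ\Phi^{-1}$ satisfies $II''=-1$. Set
\[
H(p,q,\tau)=\sqrt{I(p)^2+\tau q^2}\,.
\]
For $p\in J$, bounded $q$, and $0\le\tau\le1$, this function is bounded away from zero and has bounded derivatives up to order three. A direct calculation gives $H_\tau=q^2/(2H)$ and, for all real $a$ and $b$,
\[
H_{pp}a^2+2H_{pq}ab+H_{qq}b^2=\frac{\tau\,\big(I'(p)qa-I(p)b\big)^2}{H^3}-\frac{a^2}H\ge-\frac{a^2}H\,.
\]
Let $\tau_k=\frac14\sum_{j=1}^k\delta_j^2$, which is at most $1$ by~\eqref{eq:sums}, and put $H_k=H(M_k,G_k,\tau_k)$. We expand $H_k$ around the previous point. The terms that are linear in the martingale increments have conditional mean zero, so Claim~\ref{cla:increments} yields
\[
\EE[H_k-H_{k-1}\mid X_{k-1}]\ge\frac{\frac14\delta_k^2G_{k-1}^2-\EE[(M_k-M_{k-1})^2\mid X_{k-1}]}{2H_{k-1}}-O(\delta_k^3)\ge-O(\delta_k^3)\,.
\]
By~\eqref{eq:sums} we have $\sum_k\delta_k^3\le4\delta_1=o(1)$. Summing over $k$ therefore gives
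\[
I\big(\EE u(X_n)\big)=H_0\le\EE H_n+o(1)\le\EE I(u(X_n))+\EE g(X_n)+o(1)\,.
\]
The left-hand side tends to $I(1/2)=1/\sqrt{2\pi}$. On the right-hand side we have $I(u)=\eta g$, and
\[
\EE g(X_n)\longrightarrow\frac1\ell\int_{-\ell/2}^{\ell/2}\frac{\varphi(z/\eta)}{\eta}\,dz\le\frac1\ell\,.
\]
Hence $\ell\le(1+\eta)\sqrt{2\pi}$, contrary to the choice of $\eta$.\qed

\section{The layer lemma}\label{sec:layers}

We need the following local limit theorem~\cite[Lemma~2]{Ben73}.

\begin{theorem}[Bender]\label{thm:bender}
Consider a sequence of integer-valued random variables $Y$ with log-concave distributions, means $\nu$, and standard deviations $s\to\infty$. If $(Y-\nu)/s$ converges to the standard normal distribution, then
$\sup_{j\in\mathbb Z}|s\,\PP(Y=j)-\varphi((j-\nu)/s)|\to0$.\qed
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:layers}]
Let $a=\lceil(d+1)/2\rceil$ and $c=\lfloor a/2\rfloor$, so that $1\le c<a\le d$. We order the vertices lexicographically by $(y_a,y_c)$ and break ties arbitrarily. The vertices with $y_a=s$ form \emph{layer} $s$. Let $L$ be the size of a largest layer, and let $L'$ be the largest number of vertices that agree in both $y_a$ and $y_c$. We first show that
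\begin{equation}\label{eq:layers}
\bw(T_{d,n})\le L+2L'\,.
\end{equation}

Edges inside a layer have stretch less than $L$. Any other edge joins a vertex in some layer $s$, say with $y_c=q$, to a vertex in layer $s+1$ with $y_c\le q+1$. Writing $\PP_s$ for the uniform distribution on layer $s$, we can bound its stretch by
\[
L\,\PP_s(y_c\ge q)+L\,\PP_{s+1}(y_c<q)+2L'\,.
\]
Under $\PP_s$, the vector $(x_0,\dots,x_{a-1})$ is distributed like the state of a P\'olya urn with $a$ colours after $s$ steps. A further step cannot decrease $y_c$. So $\PP_{s+1}(y_c<q)\le\PP_s(y_c<q)$, which proves~\eqref{eq:layers}.

For fixed $d$ we have $L'\le(n+1)^{d-2}$, and layer $s$ has size
\[
\binom{s+a-1}{a-1}\binom{n-s+d-a}{d-a}=\frac{s^{a-1}(n-s)^{d-a}}{(a-1)!\,(d-a)!}+O_d(n^{d-2})\,.
\]
The main term is largest at $s=(a-1)n/(d-1)$, where it equals $\beta_{d-1}n^{d-1}/(d-1)!$. This gives the first assertion.

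Now let $d,n\to\infty$. Let $Y_m$ be the sum of $m$ independent geometric variables on $\{0,1,\dots\}$ with mean $\rho=n/(d+1)$ and variance $v=\rho(1+\rho)$. Note that $(d+1)v=4\sigma^2\to\infty$. The third absolute central moment of one summand is $O(v(1+\rho))$. So for $d/5\le m\le d+1$, the Lyapunov ratio of $Y_m$ is $O(\sqrt{1/n+1/d})$, and $Y_m$ is asymptotically normal. Its distribution is log-concave, and Theorem~\ref{thm:bender} yields
\[
\max_s\PP(Y_m=s)\sim(2\pi mv)^{-1/2}\qquad\text{and}\qquad\PP(Y_{d+1}=n)\sim(8\pi\sigma^2)^{-1/2}\,.
\]
Conditioned on having sum $n$, a vector of $d+1$ such geometric variables is uniform on $V$. Hence
\[
\frac L{|V|}=\max_s\frac{\PP(Y_a=s)\,\PP(Y_{d+1-a}=n-s)}{\PP(Y_{d+1}=n)}\le(1+o(1))\frac{\sqrt{8\pi\sigma^2}}{4\pi\sigma^2}=\frac{1+o(1)}{\sqrt{2\pi}\sigma}\,.
\]
The same calculation with three blocks of sizes $c$, $a-c$, and $d+1-a$ gives $L'/|V|=O(\sigma^{-2})$. The second assertion now follows from~\eqref{eq:layers}.
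\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that sorting by the middle partial sum is an asymptotically optimal way to number a simplicial grid of large side length, whatever its dimension. For the tetrahedron, a suitable way of breaking ties makes it exactly optimal. Three related problems remain.

\subsection*{Exact values}
We do not know $\bw(T_{d,n})$ exactly for general $n$ when $d\ge4$. The lower-order terms depend on how an ordering passes from one layer to the next. The proof of Theorem~\ref{thm:tetra} controls this passage through a single vertex, which does not appear to be enough in higher dimensions.

\subsection*{Pathwidth}
The least width of a sweep is the vertex separation number of the graph, which equals its pathwidth~\cite{Kin92}. Our lower bounds for fixed $d$ hold for all sweeps. So Theorem~\ref{thm:tetra} and the second assertion of Theorem~\ref{thm:main} are also true for pathwidth. The proof of Lemma~\ref{lem:urn}, however, uses the stretch of every edge. It would be interesting to know whether the two parameters agree asymptotically when the dimension grows.

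\subsection*{Bounded side length}
Theorem~\ref{thm:main} does not cover the case where $n$ is fixed and $d\to\infty$. Then almost all vertices of $T_{d,n}$ are sets rather than multisets, and the problem essentially asks for the bandwidth of the Johnson graph of $n$-sets. In this range the term $2L'$ in~\eqref{eq:layers} has the same order as $L$, so a finer construction is needed.

\end{document}
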